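# Short Proofs in the Intrinsic Geometry of Diffusion Processes and $L^\infty$-Variational Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of two groups of results of Koskela, Shanmugalingam and Zhou on measurable diffusion matrices $A$.

First, we derive their theorems on the coincidence of the intrinsic distance and differential structures from a single truncation lemma. Their Sierpinski carpet example needs a stronger hypothesis than the one stated, and we find the sharp one.

Second, we prove their main theorem: for arbitrary $A$, absolute minimizers with given Lipschitz boundary data exist, are unique, and are determined by the intrinsic distance. Uniqueness follows from a gluing argument and one maximization over pairs of points. The linear approximation property at continuity points of $A$ is also obtained.

*Key words and phrases:* diffusion matrix, intrinsic distance, $L^\infty$-variational problem, absolute minimizer, Sierpinski carpet.

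## 1 Introduction

Fix a domain $\Omega\subset\mathbb R^n$. We write $A\in\mathscr A(\Omega)$ if $A:\Omega\to\mathbb R^{n\times n}$ is measurable and, for some continuous $\lambda:\Omega\to[1,\infty)$, the Hamiltonian $H(x,\xi)=\langle A(x)\xi,\xi\rangle$ satisfies
$$\lambda(x)^{-1}|\xi|^2\le H(x,\xi)\le\lambda(x)|\xi|^2$$
for almost every $x$ and all $\xi$. Only $H$ matters, so we take $A$ symmetric and put $|\xi|_{A(x)}=\sqrt{H(x,\xi)}$.

Let $\mathcal F$ consist of those $w\in C(\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ with $|\nabla w|_A\le1$ almost everywhere. These functions are locally Lipschitz. The *intrinsic distance* is
$$d(x,y)=d_A(x,y)=\sup_{w\in\mathcal F}\,[w(x)-w(y)].$$
It gives rise to a pointwise and a local Lipschitz constant,
$$\operatorname{Lip}_du(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)},\qquad |Du|_d(x)=\limsup_{\substack{y,z\to x\\ y\ne z}}\frac{|u(y)-u(z)|}{d(y,z)} .$$

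We say that the *distance and differential structures coincide* if $\operatorname{Lip}_du=|\nabla u|_A$ almost everywhere for every locally Lipschitz $u$. Sturm [St2] showed that this holds for continuous $A$ but not in general. Koskela, Shanmugalingam and Zhou [KSZ] introduced the class $\mathscr A_{\rm wusc}(\Omega)$ of *weak upper semicontinuous* matrices. These are the $A$ such that, for each $\xi$,
$$\operatorname*{ess\,lim\,sup}_{y\to x}H(y,\xi)\le H(x,\xi)\quad\text{for almost every }x.$$
We reprove the following results of [KSZ].

(i) The identity $|Du|_d=|\nabla u|_A$ almost everywhere, for all $u\in C^1(\Omega)$, characterizes $\mathscr A_{\rm wusc}(\Omega)$; see Theorem 2.3.

(ii) The two structures coincide when $n=1$ and when $A\in\mathscr A_{\rm wusc}(\Omega)$; see Theorems 2.1 and 2.2.

(iii) For $n\ge2$ and $A\notin\mathscr A_{\rm wusc}(\Omega)$, either outcome can occur; see Proposition 3.1 and Theorem 3.2.

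Statements (i) and (ii) follow quickly from Lemma 2.5. Guo [G] gave an earlier simplification of (ii), which goes through a second distance defined by curves. For the carpet in (iii), one explicit test function replaces the six-step estimate of [KSZ], which uses Norris's approximation of the distance [N].

Now let $U\Subset\Omega$ be open, and set
$$F(u;V)=\operatorname*{ess\,sup}_{x\in V}H(x,\nabla u(x)).$$
Following Aronsson [Ar], call $u\in\operatorname{Lip}(U)$ an *absolute minimizer* on $U$ if $F(u;V)\le F(v;V)$ whenever $V\Subset U$ is open and $v\in\operatorname{Lip}(V)\cap C(\overline V)$ equals $u$ on $\partial V$. For $A=I_n$, uniqueness is Jensen's theorem [J]; for length spaces, see [PSSW]. The second group of results of [KSZ] is as follows.

(iv) For every $A\in\mathscr A(\Omega)$, each Lipschitz boundary function has exactly one absolutely minimizing extension, and absolute minimizers depend only on $d_A$; see Theorem 4.1.

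(v) An absolute minimizer need not be $C^1$; see Proposition 4.2.

(vi) At a continuity point of $A$, all blow-ups of an absolute minimizer are linear; see Theorem 5.1.

We regard (iv) as the main theorem. Its proof in [KSZ], like the later one of Guo, Xiang and Yang [GXY], first rewrites the problem in terms of $\operatorname{Lip}_d$. It then takes existence from [JS], derives comparison with cones by means of geodesics, and applies the finite difference method of Armstrong and Smart [AS]. Liu and Zhou [LZ] prove existence for much more general Hamiltonians by Perron's method.

Our proof of existence and uniqueness consists of Lemmas 4.3–4.5, together with the elementary facts about $d$ in Lemma 2.4. It uses neither curves nor $\operatorname{Lip}_d$. Its three steps have the following origins.

- Existence is the classical limit $p\to\infty$; see [BDM, J, BJW] and especially [CDP]. We claim no novelty here, and include the full proof because it is short and does not involve $d$.
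- The cone inequality goes back to Crandall, Evans and Gariepy [CEG]; see [CD] for general distance functions. We obtain it by gluing the minimizer into a cone and appealing to the definition of $d$.
- The comparison argument is a reworking of [AS], and its tie-breaking device is due to Le Gruyer [LG]. Doubling the variables removes the regularized functions, the finite difference inequalities, and the discrete comparison lemma with its two cases.

Results (i), (ii), (iv) and (vi) are proved at full strength. The carpet statements behind (iii) and (v), namely [KSZ, Theorem 3.4 and Proposition 4.2], are asserted there for all ratio sequences $\mathbf a\in\ell^n$. We prove them for $\mathbf a\in\ell^1$. For every other $\mathbf a\in\ell^n$ and $0<\delta<1$, we show that the first is false, and that the second is false in the plane. Numbers of statements in [KSZ] refer to the arXiv version.

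We end with some conventions. Euclidean open balls are written $B(x,r)$, and $D(x,r)=\{y\in\Omega:d(x,y)\le r\}$. The word Lipschitz refers to the Euclidean distance unless $d$ is mentioned. Lipschitz functions on $U$ are extended continuously to $\overline U$. Apart from one remark, only textbook analysis is assumed. We often use the *locality of gradients*: two Sobolev functions have the same gradient almost everywhere on the set where they agree. In particular, a locally Lipschitz function that agrees at each point with one of finitely many members of $\mathcal F$ belongs to $\mathcal F$.

## 2 Case $n=1$ or $A\in\mathscr A_{\rm wusc}(\Omega)$: the structures coincide

This section proves three theorems.

**Theorem 2.1.** *If $n=1$, the distance and differential structures coincide for every $A\in\mathscr A(\Omega)$.*

**Theorem 2.2.** *If $A\in\mathscr A_{\rm wusc}(\Omega)$, the distance and differential structures coincide.*

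**Theorem 2.3.** *Let $A\in\mathscr A(\Omega)$. Then $A\in\mathscr A_{\rm wusc}(\Omega)$ if and only if $|Du|_d=|\nabla u|_A$ almost everywhere for every $u\in C^1(\Omega)$.*

We need two lemmas, both valid for arbitrary $A\in\mathscr A(\Omega)$. The first collects standard facts; compare [St1, Sto].

**Lemma 2.4.** (i) *Suppose that $c^{-1}|\xi|\le|\xi|_A\le c|\xi|$ for all $\xi$, almost everywhere in $B(x,\rho)\Subset\Omega$. Then*
$$d(x,y)\ge c^{-1}\min\{|x-y|,\rho\}\ \ (y\in\Omega),\qquad d(x,y)\le c|x-y|\ \ (y\in B(x,\rho)).\tag{2.1}$$
*Consequently $d$ is a metric, locally comparable to the Euclidean one. If $K$ is a compact subset of an open set $V\subset\Omega$ and $r$ is small enough, then $D(x,r)$ is a compact subset of $V$ for all $x\in K$.*

(ii) *The supremum or infimum of a nonempty subfamily of $\mathcal F$ belongs to $\mathcal F$ if it is finite at one point. In particular, $d(z,\cdot)\in\mathcal F$.*

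(iii) *If $D(x,r)$ is compact and $d(x,y)\le2r$, then $D(x,r)\cap D(y,r)\neq\emptyset$.*

*Proof.* (i) The function $c^{-1}\min\{|\cdot-x|,\rho\}$ lies in $\mathcal F$, and every member of $\mathcal F$ is $c$-Lipschitz on $B(x,\rho)$. This gives (2.1). The distance is finite because $\Omega$ is connected. The last assertion holds because $c$ and $\rho$ can be chosen uniformly for $x\in K$.

(ii) Members of $\mathcal F$ are $1$-Lipschitz for $d$, hence so is their supremum $w$. Choose a sequence $w_i$ in the family whose supremum equals $w$ on a countable dense set, and therefore everywhere. The functions $\max_{i\le k}w_i$ lie in $\mathcal F$ and tend to $w$ locally uniformly. Their gradients are locally bounded, so they converge weakly in $L^2_{\rm loc}$. The closed convex constraint $|\cdot|_A\le1$ passes to the limit. For infima, change signs. Finally, $d(z,\cdot)=\sup_{w\in\mathcal F}[w-w(z)]$.

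(iii) Otherwise $d(y,\cdot)\ge r+\eta$ on $D(x,r)$ for some $\eta>0$. At each point, at least one of the two terms in
$$w=(r-d(x,\cdot))_+-(r+\eta-d(y,\cdot))_+$$
vanishes, so $w\in\mathcal F$. But $w(x)-w(y)=2r+\eta>d(x,y)$, a contradiction. ∎

Part (i) of the next lemma is due to Koskela and Zhou [KZ]. Part (ii) is a local form of [KSZ, Lemma 4.4].

**Lemma 2.5.** *Let $u$ be locally Lipschitz on an open set $V\subset\Omega$. Then*

(i) $|\nabla u|_A\le\operatorname{Lip}_du$ *almost everywhere in $V$;*

(ii) $|Du|_d(x)=\lim_{r\to0}\operatorname*{ess\,sup}_{B(x,r)}|\nabla u|_A$ *for every $x\in V$.*

*Proof.* (i) Fix a rational $L>0$. Every point with $\operatorname{Lip}_du<L$ lies in one of the sets
$$E_k=\{x\in V:\ |u(y)-u(x)|\le L\,d(x,y)\text{ for all }y\in V\cap D(x,1/k)\}.$$
Split $E_k$ into countably many nonempty pieces $E$ of $d$-diameter at most $1/k$. On such a piece, $u$ agrees with $w=\inf_{z\in E}[u(z)+L\,d(z,\cdot)]$, and $w/L\in\mathcal F$ by Lemma 2.4(ii). By locality, $|\nabla u|_A\le L$ almost everywhere on $E$. Thus $\{\operatorname{Lip}_du<L<|\nabla u|_A\}$ is null for every rational $L>0$.

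(ii) The inequality $\ge$ follows from (i). For the converse, suppose that $L>0$ and that $|\nabla u|_A\le L$ almost everywhere in a ball $B\subset V$ centered at $x$. Choose $r$ such that $D(x,4r)$ is a compact subset of $B$. For $y,z\in D(x,r)$, consider
$$w=\min\{|u-u(y)|,\ L(4r-d(x,\cdot))_+\},$$
extended by zero outside $B$. Then $w/L\in\mathcal F$ and $w(y)=0$, so $w(z)\le L\,d(y,z)\le2Lr$. At $z$ the second entry of the minimum is at least $3Lr$. Hence $|u(z)-u(y)|=w(z)\le L\,d(y,z)$, and $|Du|_d(x)\le L$. ∎

*Proof of Theorem 2.1.* Let $w$ be a primitive of $A^{-1/2}$. Then $w\in\mathcal F$, and $|v'|\le w'$ almost everywhere for every $v\in\mathcal F$. So $d(x,y)=|w(x)-w(y)|$, and $\operatorname{Lip}_du=|u'|/w'=\sqrt A\,|u'|$ almost everywhere. ∎

*Proof of Theorems 2.2 and 2.3.* For each $x$, define a norm on $\mathbb R^n$ by
$$N_x(\xi)=\lim_{r\to0}\operatorname*{ess\,sup}_{y\in B(x,r)}|\xi|_{A(y)}.$$
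Lemma 2.5(ii) gives
$$|Du|_d(x)=N_x(\nabla u(x))\qquad\text{for all }u\in C^1\text{ and all }x.\tag{2.2}$$
If $u$ is differentiable at $x$, then by (2.1) the number $\operatorname{Lip}_du(x)$ depends only on $\nabla u(x)$. Replacing $u$ by a linear function and using (2.2), we get
$$\operatorname{Lip}_du(x)\le N_x(\nabla u(x)).\tag{2.3}$$

Let $A\in\mathscr A_{\rm wusc}(\Omega)$. For almost every $x$, the inequality $N_x(\xi)\le|\xi|_{A(x)}$ holds for a countable dense set of $\xi$, and hence for all $\xi$. So (2.2), (2.3) and Rademacher's theorem bound $|Du|_d$ and $\operatorname{Lip}_du$, in the respective function classes, by $|\nabla u|_A$ almost everywhere. Lemma 2.5(i) gives the opposite bounds.

Conversely, the identity in Theorem 2.3 for $u=\langle\xi,\cdot\rangle$ says that $N_x(\xi)=|\xi|_{A(x)}$ almost everywhere. Thus $A\in\mathscr A_{\rm wusc}(\Omega)$. ∎

## 3 Case $n\ge2$ and $A\notin\mathscr A_{\rm wusc}(\Omega)$: both outcomes occur

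Here $\Omega=\mathbb R^n$ with $n\ge2$, and
$$A=A_{E,\delta}=(1-\delta1_E)I_n,$$
where $E$ is closed and nowhere dense. If $\delta\le0$, then $A$ is upper semicontinuous and Theorem 2.2 applies. So let $0<\delta<1$. Then $N_x(\xi)=|\xi|$ for every $x$, and $A\notin\mathscr A_{\rm wusc}(\mathbb R^n)$ whenever $|E|>0$.

Linear functions of unit slope belong to $\mathcal F$. Every member of $\mathcal F$ is Lipschitz, and is locally $1$-Lipschitz off $E$. Integrating along a segment therefore gives
$$d(x,y)\ge|x-y|,\quad\text{with equality if }[x,y]\cap E\text{ has length zero.}\tag{3.1}$$

### 3.1 Products of Cantor sets

**Proposition 3.1.** *Let $C\subset\mathbb R$ be a Cantor set of positive measure and $E=C^n$. Then the structures of $A_{E,\delta}$ do not coincide.*

*Proof.* The lines parallel to $e_1$ that miss $E$ are dense. By (3.1) and continuity, $d(x,x+te_1)=|t|$ for all $x$ and $t$. For $u(x)=x_1$ this gives $\operatorname{Lip}_du\ge1>\sqrt{1-\delta}=|\nabla u|_A$ on $E$. ∎

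### 3.2 Sierpinski carpets

Let $\mathbf a=(a_j)_{j\ge1}$ take values in $\{\frac13,\frac15,\frac17,\dots\}$, and put $s_0=1$ and $s_j=a_1\cdots a_j$. A *$j$-cube* is a cube of the grid $s_j\mathbb Z^n$. Set
$$G_j=\{t\in\mathbb R:\operatorname{dist}(t,s_{j-1}(\mathbb Z+\tfrac12))<s_j/2\},\qquad C_m=\mathbb R\setminus\bigcup_{j>m}G_j.$$
Then $G_j^n$ is the union of the open central $j$-cubes of all $(j-1)$-cubes. The carpet is
$$S_{\mathbf a}=[0,1]^n\setminus\bigcup_{j\ge1}G_j^n.$$
Its measure $\prod_j(1-a_j^n)$ is positive exactly when $\mathbf a\in\ell^n$.

**Theorem 3.2.** *Let $A=A_{S_{\mathbf a},\delta}$ with $0<\delta<1$.*

(i) *If $\mathbf a\in\ell^1$, the distance and differential structures coincide.*

(ii) *If $\mathbf a\notin\ell^1$, then $d_A$ is the Euclidean distance. In particular, the structures do not coincide when $\mathbf a\in\ell^n\setminus\ell^1$.*

*Proof.* (i) By Lemma 2.5(i) and (2.3), it suffices to show that $\operatorname{Lip}_du\le\sqrt{1-\delta}\,|\nabla u|$ almost everywhere on $S_{\mathbf a}$.

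The sets $C_m$ increase, and $|[0,1]\setminus C_m|\le\sum_{j>m}a_j\to0$. So for almost every $x\in S_{\mathbf a}$ there is an $m$ such that every coordinate of $x$ is a density point of $C_m$ and $x$ is interior to an $m$-cube $Q$. Take such an $x$ at which $u$ is differentiable. Put $\xi=\nabla u(x)$ and
$$w(y)=\sum_{i=1}^n\xi_i\int_0^{y_i}1_{C_m}(t)\,dt.$$
This function is differentiable at $x$ with gradient $\xi$. Moreover, $|\nabla w|\le|\xi|$ almost everywhere, and $\nabla w=0$ on $\bigcup_{j>m}G_j^n$, which contains $(\operatorname{int}Q)\setminus S_{\mathbf a}$. Hence $|\nabla w|_A\le\sqrt{1-\delta}\,|\xi|$ almost everywhere in $Q$. By Lemma 2.5(ii),
$$\operatorname{Lip}_du(x)=\operatorname{Lip}_dw(x)\le\sqrt{1-\delta}\,|\xi|.$$

(ii) Let $c$ be the center of an $m$-cube, let $k\in\mathbb Z^n\setminus\{0\}$, and put $\nu=\max_i|k_i|$. Pairs of the form $(c,c+tk)$ are dense in $\mathbb R^n\times\mathbb R^n$. By (3.1), it is enough to prove that $c+tk\notin S_{\mathbf a}$ for almost every $t$.

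All the integers $1/a_i$ are odd, so $c$ is the center of a $(j-1)$-cube for every $j>m$. Therefore $c+tk\in G_j^n$ whenever $t$ lies in
$$T_j=\{t:\operatorname{dist}(t,s_{j-1}\mathbb Z)<s_j/(2\nu)\}.$$
For $j\ge m$, the set $R_j=\mathbb R\setminus\bigcup_{i>j}T_i$ has period $s_j$. Let $\rho_j$ be the proportion of a period that it occupies. We must show that $\rho_m=0$.

If $\rho_m>0$, then $R_m$ has a density point, and $R_m\subset R_j$ forces $\rho_j\to1$. Each component of $T_j$ has length $s_j/\nu\le s_j$, so its part outside $R_j$ has measure at most $(1-\rho_j)s_j$. Since $R_{j-1}=R_j\setminus T_j$, for large $j$ we obtain
$$\rho_j-\rho_{j-1}\ge a_j\Big(\frac1\nu-(1-\rho_j)\Big)\ge\frac{a_j}{2\nu}.$$
This contradicts $\sum a_j=\infty$.

Thus $d$ is Euclidean. For $u(x)=x_1$ we then have $\operatorname{Lip}_du=1>|\nabla u|_A$ on $S_{\mathbf a}$. ∎

**Remark 3.3.** The sequence $a_j=1/(2j+1)$ is a counterexample to [KSZ, Theorem 3.4] as stated. The threshold $\ell^1$ also appears in the study of Poincaré inequalities on these carpets [MTW].

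## 4 The $L^\infty$-variational problem for arbitrary $A$

Let $A\in\mathscr A(\Omega)$, and let $U\Subset\Omega$ be open and nonempty.

**Theorem 4.1.** (i) *For each $f\in\operatorname{Lip}(\partial U)$ there is exactly one absolute minimizer on $U$ that equals $f$ on $\partial U$.*

(ii) *If $\widetilde A\in\mathscr A(\Omega)$ and*
$$\lim_{x\ne y\to x}\frac{d_A(x,y)}{d_{\widetilde A}(x,y)}=1\quad\text{for almost every }x\in U,\tag{4.1}$$
*then $A$ and $\widetilde A$ have the same absolute minimizers on $U$.*

**Proposition 4.2.** *Let $n\ge2$, $\mathbf a\in\ell^1$, $0<\delta<1$ and $A=A_{S_{\mathbf a},\delta}$. The absolute minimizer on $(0,1)^n$ with boundary values $x_1$ is not of class $C^1$.*

Theorem 4.1(i) rests on the next three lemmas.

**Lemma 4.3.** *Every $f\in\operatorname{Lip}(\partial U)$ is the boundary function of an absolute minimizer.*

*Proof.* Extend $f$ to a Lipschitz function on $\mathbb R^n$. For each integer $p>n$, the direct method gives a minimizer $u_p$ of $\int_U|\nabla w|_A^p$ in $f+W_0^{1,p}(U)$. We take $u_p$ continuous on $\mathbb R^n$ and equal to $f$ off $U$. By Hölder's inequality and minimality,
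$$\big\||\nabla u_p|_A\big\|_{L^q(U)}\le|U|^{1/q}F(f;U)^{1/2}\qquad(n<q\le p).$$
By Morrey's embedding, a subsequence converges uniformly to some $u$, and the gradients converge weakly in every $L^q(U)$ with $q<\infty$. Letting $p\to\infty$ and then $q\to\infty$ shows that $\nabla u$ is bounded. So $u$ is Lipschitz on $\mathbb R^n$ and equals $f$ off $U$.

Let $v$ be a competitor for $u$ on $V\Subset U$, and put $L=F(v;V)^{1/2}$. Fix $\epsilon>0$ and take $p$ so large that $|u_p-u|<\epsilon$. The function
$$\psi=\operatorname{sgn}(u_p-v)\,(|u_p-v|-2\epsilon)_+$$
has compact support in $V$; extend it by zero. The gradient of $u_p-\psi$ is $\nabla v$ almost everywhere on $W_p=\{x\in V:|u_p-v|>2\epsilon\}$, and $\nabla u_p$ almost everywhere else. Minimality gives $\int_{W_p}|\nabla u_p|_A^p\le L^p|U|$.

Now $W_p$ contains the fixed set $G=\{x\in V:|u-v|>3\epsilon\}$. Hence
$$\big\||\nabla u_p|_A\big\|_{L^q(G)}\le L|U|^{1/q}\qquad(n<q\le p).$$
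Let $p\to\infty$, then $q\to\infty$, then $\epsilon\to0$. We get $|\nabla u|_A\le L$ almost everywhere on $V\cap\{u\ne v\}$. On $V\cap\{u=v\}$ the same bound holds by locality. ∎

When $D(z,R)$ is a compact subset of $U$, write
$$\sigma_Ru(z)=\frac1R\Big(\max_{D(z,R)}u-u(z)\Big)\ge0.$$

**Lemma 4.4.** *If $u$ is an absolute minimizer on $U$ and $D(z,R)$ is a compact subset of $U$, then*
$$u(x)\le u(z)+\sigma_Ru(z)\,d(z,x)\qquad\text{for all }x\in D(z,R).$$

*Proof.* Put $L=\sigma_Ru(z)$ and $\varphi=u(z)+L\,d(z,\cdot)$. Then $u\le\varphi$ where $d(z,\cdot)=R$. Suppose that the open set
$$W=\{x:\ d(z,x)<R,\ u(x)>\varphi(x)\}\Subset U$$
is nonempty. Since $u=\varphi$ on $\partial W$, minimality and Lemma 2.4(ii) give $F(u;W)\le F(\varphi;W)\le L^2$.

Let $w=u$ on $W$ and $w=\varphi$ on $\Omega\setminus W$. This function is locally Lipschitz, and $|\nabla w|_A\le L$ almost everywhere. The definition of $d$ gives $w\le w(z)+L\,d(z,\cdot)$. As $w(z)=u(z)$, this says that $w\le\varphi$, which is false on $W$. ∎

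**Lemma 4.5.** *Any two absolute minimizers $u,v$ on $U$ satisfy*
$$\max_{\overline U}(u-v)=\max_{\partial U}(u-v).$$

*Proof.* Suppose that the left side is larger. For $r>0$, let
$$M=\max\{u(x)-v(y):\ x,y\in\overline U,\ d(x,y)\le2r\}\ \ge\ \max_{\overline U}(u-v).$$
Call a pair $(x,y)$ *optimal* if it attains this maximum. By uniform continuity of $v$, for all small $r$ the first points of optimal pairs stay in a fixed compact subset of $U$. So we can fix $r$ such that $D(x,3r)$ is a compact subset of $U$ for every optimal pair $(x,y)$.

Let $m$ be the largest value of $u(x)$ among optimal pairs, and set
$$Z=\bigcup\big\{D(x,r)\cap D(y,r):\ (x,y)\text{ optimal},\ u(x)=m\big\}.$$
The set $Z$ is compact, being the projection of a closed set of triples in $\overline U^{\,3}$. It is nonempty by Lemma 2.4(iii). We show that it is also open in $\mathbb R^n$, which is impossible.

Take $z\in Z$, with a corresponding pair $(x,y)$. On the compact set $D(z,2r)\subset U$, let $x'$ maximize $u$ and let $y'$ minimize $v$. Lemma 4.4, applied to $u$ and $-v$ with $R=2r$, gives
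$$2u(x)\le u(x')+u(z),\qquad 2v(y)\ge v(y')+v(z).\tag{4.2}$$
Subtracting,
$$2M\le[u(x')-v(z)]+[u(z)-v(y')].$$
Neither bracket exceeds $M$, so both $(x',z)$ and $(z,y')$ are optimal. Hence $u(x')\le m$ and $u(z)\le m$, and the first inequality in (4.2) forces $u(x')=u(z)=m$. It follows that $u(z)-v(z)=u(x')-v(z)=M$. Thus $(z,z)$ is an optimal pair with $u(z)=m$, and so $D(z,r)\subset Z$. ∎

*Proof of Theorem 4.1.* Part (i) follows from Lemmas 4.3 and 4.5.

For (ii), let $V\Subset U$ be open and $v\in\operatorname{Lip}(V)$. By Lemma 2.5, almost everywhere in $V$,
$$|\nabla v|_A\le\operatorname{Lip}_{d_A}v\le|Dv|_{d_A}\le F(v;V)^{1/2}.$$
Therefore $F(v;V)=\operatorname{ess\,sup}_V(\operatorname{Lip}_{d_A}v)^2$, and likewise for $\widetilde A$. By (4.1), $\operatorname{Lip}_{d_A}v=\operatorname{Lip}_{d_{\widetilde A}}v$ almost everywhere. So the two functionals are equal. ∎

The main theorem is now proved. The remaining results need one more consequence of Lemma 4.4, known from [CEG, JS].

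**Lemma 4.6.** *If $u$ is an absolute minimizer on $U$, then for every $x\in U$,*
$$\lim_{R\to0}\sigma_Ru(x)=\lim_{R\to0}\sigma_R(-u)(x)=\operatorname{Lip}_du(x)=|Du|_d(x).$$

*Proof.* The definitions give $\limsup_{R\to0}\sigma_Ru(x)\le\operatorname{Lip}_du(x)\le|Du|_d(x)$. Fix a small $R$ and let $0<\epsilon\le R/3$. For $y,z\in D(x,\epsilon)$, Lemma 4.4 on $D(z,R-\epsilon)\subset D(x,R)$ yields
$$u(y)-u(z)\le\frac{\max_{D(x,R)}u-\min_{D(x,\epsilon)}u}{R-\epsilon}\,d(y,z).$$
Letting $\epsilon\to0$ gives $|Du|_d(x)\le\sigma_Ru(x)$. The same argument applies to $-u$. ∎

*Proof of Proposition 4.2.* Suppose that the minimizer $u$ is $C^1$. By Theorem 3.2(i), Lemma 4.6 and (2.2), almost everywhere on $S_{\mathbf a}$ we have
$$\sqrt{1-\delta}\,|\nabla u|=\operatorname{Lip}_du=|Du|_d=|\nabla u|.$$
So $\nabla u=0$ almost everywhere on $S_{\mathbf a}$. The set $C=C_0\cap(0,1)$ has measure $\prod_j(1-a_j)>0$, and $[0,1]\times C^{n-1}\subset S_{\mathbf a}$. By Fubini's theorem, $u$ is constant on some segment $[0,1]\times\{x'\}$. But its values at the two ends are $0$ and $1$. ∎

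**Remark 4.7.** (i) If $n=2$ and $\mathbf a\notin\ell^1$, Theorems 3.2(ii) and 4.1(ii) show that $A_{S_{\mathbf a},\delta}$ and $I_2$ have the same absolute minimizers. Savin [Sa] proved that absolute minimizers for $I_2$ are $C^1$. Hence the hypothesis $\mathbf a\in\ell^1$ in Proposition 4.2 cannot be weakened in the plane.

(ii) The proofs of Theorems 2.2, 2.3 and 4.1 never use the inner product. They apply to any measurable family of norms that is locally uniformly comparable to the Euclidean norm, as considered in [G, GXY].

## 5 Linear approximation at continuity points of $A$

**Theorem 5.1.** *Let $u$ be an absolute minimizer on $U$, and let $A$ be continuous at $x\in U$. Every sequence of positive numbers $r_j\to0$ has a subsequence along which*
$$\frac{u(x+r_jy)-u(x)}{r_j}\longrightarrow\langle e,y\rangle\quad\text{locally uniformly in }y\in\mathbb R^n,$$
*for some vector $e$ with $H(x,e)=(\operatorname{Lip}_du(x))^2$.*

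The square is missing in [KSZ, Theorem 5.1] and is required by homogeneity. We follow the Euclidean argument of Crandall and Evans [CE]. There is no need to show that the limit is an absolute minimizer.

*Proof.* After an affine change of variables and the subtraction of a constant, we may assume that $x=0$, $A(0)=I_n$ and $u(0)=0$. Put $L=\operatorname{Lip}_du(0)$. By continuity of $A$ at $0$ and (2.1),
$$d(y,z)/|y-z|\to1\qquad\text{as }y,z\to0,\ y\ne z.\tag{5.1}$$
Lemma 4.6 gives $|Du|_d(0)=L$. So on each fixed ball, the functions $u_j(y)=u(r_jy)/r_j$ have Lipschitz constant at most $L+o(1)$. A subsequence converges locally uniformly to an $L$-Lipschitz function $w$ with $w(0)=0$. If $L=0$, take $e=0$. Assume now that $L>0$.

Given $R>0$, choose $y_j$ so that $r_jy_j$ maximizes $u$ on $D(0,r_jR)$. Then $\limsup|y_j|\le R$ by (5.1), and $u_j(y_j)=R\,\sigma_{r_jR}u(0)\to LR$ by Lemma 4.6. Hence there is a point $p_R$ with $|p_R|\le R$ and $w(p_R)=LR$. In the same way there is a point $q_R$ with $|q_R|\le R$ and $w(q_R)=-LR$.

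For all $R,R'>0$ we have
$$L(R+R')=w(p_R)-w(q_{R'})\le L|p_R-q_{R'}|.$$
This forces $p_R=R\theta$ and $q_{R'}=-R'\theta$ for a single unit vector $\theta$. Thus $w(t\theta)=Lt$ for all $t\in\mathbb R$, and
$$|w(y)-Lt|\le L|y-t\theta|.$$
Letting $t\to+\infty$ gives $w(y)\ge L\langle\theta,y\rangle$, and letting $t\to-\infty$ gives the reverse inequality. Take $e=L\theta$. ∎
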